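\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{prop}[sat]{Proposition}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\D}{\partial}

\begin{document}

\title[]{A short proof of Souto's theorem on critical sets in $\BR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Souto proved that a critical continuum in $\BR^3$ has tame complement as soon as that complement is connected and has finite first Betti number. We give a short proof which needs no 3-manifold theory: we write down a function whose level sets form a collar of the ends.
\end{abstract}
\maketitle

\section{}
A subset $X$ of $\BR^n$ is called {\em critical} if $X=\{df=0\}$ for some $f\in C^\infty(\BR^n)$. The planar case was studied by Norton and Pugh \cite{NP}. In $\BR^3$, Grayson and Pugh \cite{GP} showed that such sets can be very wild, Antoine's necklace being one of them, and they conjectured that the $p$-adic solenoid is not critical. Souto \cite{Souto} settled the conjecture by finding a general obstruction. The purpose of this note is to give an elementary proof of his result:

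\begin{sat}[Souto]\label{main}
Let $X\subset\BR^3$ be a compact connected critical set. If $H_1(\BR^3\setminus X;\BR)$ has finite dimension, then $\BR^3\setminus X$ is tame.
\end{sat}

Here {\em tame} means homeomorphic to the interior of a compact manifold with boundary. Our proof produces a diffeomorphism, and it does not need Souto's additional hypothesis that $\BR^3\setminus X$ is connected. As explained in \cite{Souto}, the theorem rules out both the Whitehead continuum and all solenoids as critical sets.

\begin{bem}
In the arXiv version of \cite{Souto} the set $X$ is only said to be closed. Compactness is a tacit assumption there, since the proof encloses $X$ in a compact submanifold. It cannot be dropped: Proposition \ref{unbounded} gives an unbounded counterexample.
\end{bem}

Souto's proof rests on Tucker's theorem \cite{Tucker}, which detects tameness of irreducible 3-manifolds through fundamental groups. He reduces to the irreducible case, and then checks Tucker's condition with the Seifert-van Kampen theorem and Morse theory on manifolds with boundary. From his proof we keep the idea of making $f$ vanish on $X$ by Sard's theorem, and of using the first Betti number to bound the number of components of the surface $\Sigma=\{f=0\}\setminus X$.

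We then go a different way. Once $f$ has been extended suitably to $\BS^3$, the exact sequence which bounds the number of components of $\Sigma$ also bounds its first Betti number. So $\Sigma$ has finitely many ends, all cylinders. Let $h$ be a function on $\Sigma$ which decreases to $0$ along these cylinders, and spread it out along the gradient lines of $f$. After rounding a corner, $\max\{|f|,h\}$ has no critical points in a deleted neighborhood of $X$, and its level sets are the desired collar.

This picture has relatives in dynamics. The set $X$ is an isolated invariant set of the gradient flow, and the neighborhoods cut out by $\max\{|f|,h\}$ resemble the isolating blocks of Conley and Easton \cite{CE}. Building on work of Easton, Gierzkiewicz and W\'ojcik \cite{GW} showed that an isolated invariant set of finite type in a 3-manifold has blocks with the same \v Cech cohomology as the set itself. S\'anchez-Gabites \cite{SG} develops the analogy between these blocks and regular neighborhoods. None of these results is used below.

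\section{}
We start with two standard facts from topology, including proofs to make plain how little is involved. Homology has real coefficients throughout, and $\BS^3=\BR^3\cup\{\infty\}$.

\begin{lem}\label{collar}
Let $Y\subset\BS^3$ be compact, $U$ an open neighborhood of $Y$, and $g:U\to[0,\infty)$ a continuous function with $g^{-1}(0)=Y$. If $g$ is smooth and has no critical points on $U\setminus Y$, then $\BS^3\setminus Y$ is tame.
\end{lem}
\begin{proof}
Take an open set $V$ with $Y\subset V\subset\bar V\subset U$, and $\delta>0$ with $g>2\delta$ on $\bar V\setminus V$. Then $g:V\cap\{0<g<2\delta\}\to(0,2\delta)$ is a proper submersion. Its gradient lines identify it with the projection $S\times(0,2\delta)\to(0,2\delta)$ for a closed surface $S$, as in \cite[Theorem 3.1]{Milnor}. Hence $\BS^3\setminus Y$ is obtained from the compact manifold $\BS^3\setminus(V\cap\{g<\delta\})$ by attaching the collar $S\times(0,\delta]$ to its boundary. It is therefore diffeomorphic to the interior of that manifold.
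\end{proof}

The second fact is the simplest case of the classification of open surfaces \cite{Richards}.

\begin{lem}\label{surface}
Let $\Sigma$ be a smooth surface without boundary for which $H_0(\Sigma)$ and $H_1(\Sigma)$ have finite dimension. There is a smooth function $\rho:\Sigma\to(0,\infty)$ without critical points in $\{\rho<1\}$ and such that $\{\rho\ge a\}$ is compact for every $a>0$.
\end{lem}
\begin{proof}
We can treat the finitely many components separately, and set $\rho=1$ on the compact ones. So let $\Sigma$ be connected and not compact. Exhaust it by compact connected subsurfaces $S_i\subset\operatorname{int}S_{i+1}$ such that no component of $\Sigma\setminus S_i$ is relatively compact. Then $H_2(\Sigma,S_i)=0$, so $H_1(S_i)$ injects into $H_1(\Sigma)$ and $\chi(S_i)$ is bounded below. Each component of $S_{i+1}\setminus\operatorname{int}S_i$ meets both $\D S_i$ and $\D S_{i+1}$, so it is an annulus or has negative Euler characteristic. For large $i$ only annuli can thus occur. This means that, outside a compact set, $\Sigma$ is a finite union of cylinders $\BS^1\times[0,\infty)$. Take a positive smooth function equal to $e^{-s}$ at the points $(\theta,s)$ with $s\ge1$, and multiply it by a large constant.
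\end{proof}

\section{}
Two more preparations are needed. From here on $X$ is as in Theorem \ref{main}, is not empty, and is the critical set of $f\in C^\infty(\BR^3)$.
\medskip

\noindent{\bf Passing to the sphere.} To avoid manifolds with boundary we modify $f$ away from $X$.

\begin{lem}\label{sphere}
There are a smooth function $F:\BS^3\to\BR$ vanishing on $X$ and an $\epsilon>0$ such that $F$ has no critical points in $\{|F|<\epsilon\}\setminus X$.
\end{lem}
\begin{proof}
The set $f(X)$ is connected, and has measure zero by Sard's theorem. It is thus a point, which we may take to be $0$. Let $\beta:\BR^3\to[0,1]$ be smooth, compactly supported and equal to $1$ near $X$. Let $c\ne0$ be a regular value of the function $q=\beta f/(1-\beta)$ on the open set $\{\beta<1\}$, and put
$$F=\beta f-c(1-\beta).$$
This function equals $-c$ near $\infty$, so it extends smoothly to $\BS^3$. Where $\beta<1$ we have $F=(1-\beta)(q-c)$, and hence $dF\neq0$ at the zeros of $F$. Where $\beta=1$ we have $d\beta=0$, and hence $dF=df$. So $F$ does not vanish at any of its critical points outside $X$. These form a compact set because $F=f$ near $X$, and we choose $\epsilon>0$ with $|F|\ge\epsilon$ on that set.
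\end{proof}

\noindent{\bf A smooth maximum.} Round off the corners of the square $[-1,1]^2$ to get a centrally symmetric convex body whose boundary is smooth and contains $\{\pm1\}\times[-\frac12,\frac12]$. Let $\|\cdot\|$ be the norm on $\BR^2$ with this unit ball. It has the following properties:
\begin{itemize}
\item[(a)] It is smooth on $\BR^2\setminus\{0\}$, and has no critical points there since it grows linearly along rays.
\item[(b)] $\|(a,b)\|=|a|$ whenever $|b|\le\frac12|a|$.
\end{itemize}

\section{}
We now prove Theorem \ref{main}. With $F$ and $\epsilon$ as in Lemma \ref{sphere}, set
$$M=\BS^3\setminus X,\qquad W=\{|F|<\epsilon\},\qquad \Sigma=F^{-1}(0)\setminus X.$$
Then $\Sigma$ is a smooth surface, possibly empty, and is closed as a subset of $M$.

Along the flow $(\phi_t)$ of the vector field $\nabla F/|\nabla F|^2$ on $W\setminus X$, the function $F$ grows with unit speed. The trajectory of a point $y\in\Sigma$ exists for small times. It then continues for all $|t|<\epsilon$, because the sets $\{s\le|F|\le s'\}$ with $0<s<s'<\epsilon$ are compact subsets of $W\setminus X$. The map $(y,t)\mapsto\phi_t(y)$ is injective and a local diffeomorphism. We use it to identify $\Sigma\times(-\epsilon,\epsilon)$ with an open set $T\subset W\setminus X$, so that
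$$T=\Sigma\times(-\epsilon,\epsilon),\qquad F(y,t)=t.$$

\noindent{\bf Claim 1.} {\em $H_0(\Sigma)$ and $H_1(\Sigma)$ have finite dimension.}
\begin{proof}[Proof of Claim 1]
By excision and the product structure of $T$,
$$H_{k+1}(M,M\setminus\Sigma)\simeq H_{k+1}(T,T\setminus\Sigma)\simeq H_k(\Sigma).$$
The sequence of the pair $(M,M\setminus\Sigma)$ thus yields exact sequences
$$H_{k+1}(M)\longrightarrow H_k(\Sigma)\longrightarrow H_k(M\setminus\Sigma).$$
The right term has finite dimension, because $M\setminus\Sigma=\BS^3\setminus F^{-1}(0)$ is tame by Lemma \ref{collar} applied to $|F|$ on $W$. So does the left term for $k=0,1$. Indeed, $H_1(M)\simeq H_1(\BR^3\setminus X)$ has finite dimension by hypothesis. Alexander duality \cite[Chapter 6]{Spanier} identifies $H_2(M)$ with the reduced \v Cech cohomology of $X$ in degree $0$, which vanishes since $X$ is connected.
\end{proof}

Lemma \ref{surface} now provides a function $\rho$ on $\Sigma$. Define $h:W\to[0,\infty)$ by
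$$h(y,t)=\rho(y)\ \text{ on }T,\qquad h=0\ \text{ on }W\setminus T.$$

\noindent{\bf Claim 2.} {\em The function $h$ is continuous.}
\begin{proof}[Proof of Claim 2]
It is smooth on the open set $T$, so only its zeros need attention. For $a>0$ the set $\{h\ge a\}$ is closed in $W$, since for each $s<\epsilon$ it meets $\{|F|\le s\}$ in the compact set $\{\rho\ge a\}\times[-s,s]$. Hence $\{h<a\}$ is a neighborhood of every zero of $h$.
\end{proof}

On the open neighborhood $U=\{x\in W\mid h(x)<1\}$ of $X$, consider the continuous function
$$g=\|(F,h)\|.$$
Its zero set is exactly $X$, because $F^{-1}(0)=X\cup\Sigma$ and $h$ is zero on $X$ and positive on $\Sigma$.
\medskip

\noindent{\bf Claim 3.} {\em The function $g$ is smooth and has no critical points on $U\setminus X$.}
\begin{proof}[Proof of Claim 3]
On $U\cap T$ the map $(F,h)$ reads $(y,t)\mapsto(t,\rho(y))$ with $\rho(y)<1$. It is therefore a submersion to $\BR^2\setminus\{0\}$, and the claim follows there from (a). At any other point $x\in U\setminus X$ we have $h(x)=0$ and $F(x)\ne0$. By Claim 2 and (b), $g$ agrees near $x$ with $|F|$, which is smooth near $x$ and has nonzero differential.
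\end{proof}

By Claim 3 and Lemma \ref{collar} the manifold $M$ is tame. Deleting a point from a tame manifold leaves it tame, so $\BR^3\setminus X=M\setminus\{\infty\}$ is tame too. Theorem \ref{main} is proved.\qed

\begin{bem}
Once $f$ is known to vanish on $X$, the proof only uses that $f$ is continuous, and that it is smooth without critical points off $X$. It therefore applies to every $C^1$-function which has critical set $X$ and is constant on $X$. Indeed, density of smooth functions in the strong $C^1$-topology \cite[Chapter 2]{Hirsch} lets us replace $f$ on $\BR^3\setminus X$ by a smooth $\tilde f$ with $|\tilde f-f|<\operatorname{dist}(\cdot,X)$ and $|d\tilde f-df|<|df|$. This covers the variants of lower regularity mentioned in \cite{Souto}.
\end{bem}

\section{}
We close with the example showing that compactness belongs in the statement of Theorem \ref{main}. It uses the familiar trick of pushing isolated critical points to infinity.

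\begin{prop}\label{unbounded}
There is a closed connected critical set $X\subset\BR^3$ whose complement is connected, has first Betti number $1$, and is not tame.
\end{prop}
\begin{proof}
In $V=\BR^2\times\BR/\BZ$, let $K$ be the smooth circle obtained by tying a small trefoil in $\{0\}\times\BR/\BZ$, away from $\BR^2\times\{0\}$. Its preimage $X\subset\BR^3$ is a properly embedded line with one trefoil in each slab $\BR^2\times[n,n+1]$.

Take a smooth function $u$ on $V$ which equals $\operatorname{dist}(\cdot,K)^2$ near $K$, equals $x^2+y^2$ outside a compact set, and is Morse in between. It has finitely many critical points outside $K$. Join them to infinity by disjoint, properly embedded smooth rays missing $K$, and let $R$ be the union of these rays. There is a diffeomorphism $\psi:V\to V\setminus R$ which is the identity outside thin neighborhoods of the rays, and in particular near $K$. The critical set of $u\circ\psi$ is exactly $K$, and lifting this function to $\BR^3$ shows that $X$ is critical.

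Since $X\cup\{\infty\}$ is a topological circle in $\BS^3$, Alexander duality shows that $\BR^3\setminus X$ is connected and has first Betti number $1$. Finally, let $G_n$ be the fundamental group of $(\BR^2\times[-n,n])\setminus X$, and let $\Gamma$ be the trefoil group. Then $G_{n+1}=\Gamma*_\BZ G_n*_\BZ\Gamma$, amalgamated along meridians. As $\Gamma$ is not cyclic, $G_n$ is a proper subgroup of $G_{n+1}$. Hence $\pi_1(\BR^3\setminus X)=\bigcup_nG_n$ is not finitely generated, and $\BR^3\setminus X$ is not tame.
\end{proof}

\end{document}
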